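\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Mb}[1]{\overline M_{0,#1}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\OG}{OG}

\title{The well-poised property for flag varieties and $\Mb n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A projective embedding is well-poised if every initial ideal coming from its tropical variety is prime. We determine which partial flag varieties of type A have such an embedding, allowing arbitrary coordinates and arbitrary polarizations. They are $\Pp^{n-1}$, $\Gr(2,n)$, $\Fl(1,2;n)$ and $\Fl(1,n-1;n)$. In particular, every embedding of $\Gr(k,n)$ with $3\le k\le n-3$, and of the complete flag variety of $\Cc^n$ with $n\ge4$, has a maximal cone that is not prime. We give the corresponding classification for irreducible Hermitian symmetric spaces. We then answer a question of Cummings and Manon: the Gibney--Maclagan ideal of $\Mb n$ is well-poised exactly when $n\le5$. For $n\ge6$, no embedding of $\Mb n$ whose dense torus avoids the boundary is well-poised.
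\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X\subseteq\Pp^N$ be an irreducible complex variety with homogeneous ideal $I$, and assume that no coordinate vanishes identically on $X$. The tropical variety $\Trop(I)$ consists of the weights $w$ whose initial ideal $\ini_w(I)$ is free of monomials. A cone of $\Trop(I)$ is \emph{prime} if its initial ideal is prime. By work of Kaveh and Manon \cite{KM}, each maximal prime cone gives a toric degeneration of $X$ and a Newton--Okounkov polytope.

\begin{definition}[\cite{IM}]
The embedding $X\subseteq\Pp^N$ is \emph{well-poised} if $\ini_w(I)$ is prime for every $w\in\Trop(I)$.
\end{definition}

It suffices to test maximal cones, since an ideal with a prime initial ideal is prime. The model example is $\Gr(2,n)$ in its Pl\"ucker embedding \cite{SS}. Ilten and Manon \cite{IM} found well-poised embeddings of normal rational affine $T$-varieties of complexity one. Cummings and Manon \cite{CM} extended this to arrangement varieties and hypertoric varieties, and showed that the property passes to GIT quotients by tori.

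The known failures concern particular coordinates. The Pl\"ucker embedding has non-prime cones for $\Gr(3,6)$ \cite{SS}, for the complete flag varieties of $\Cc^4$ and $\Cc^5$ \cite{BLMM}, and for the Cayley plane \cite{Corey}. See \cite{JKSV} for type $G_2$, \cite{CDMRV} for hypersurfaces, and \cite{KMM} for generic coordinates. Such failures can often be repaired in part. Bossinger, Lamboglia, Mincheva and Mohammadi \cite{BLMM} adjoin coordinates to produce prime cones over a given non-prime cone, and adjoining cluster variables repairs the totally positive part for $\Gr(3,6)$ and for complete flags in $\Cc^4$ \cite{BMN,Bos}. Our main theorem shows that no choice of coordinates repairs all cones at once. It is proved in Section \ref{sec-flags}.

\begin{theorem}\label{thm-flags}
Let $X$ be a partial flag variety of type A and let $L$ be an ample line bundle on $X$. There is a well-poised embedding of $X$ with hyperplane class $L$ if and only if $X$ is isomorphic to $\Pp^{n-1}$, $\Gr(2,n)$, $\Fl(1,2;n)$ or $\Fl(1,n-1;n)$ for some $n$.
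\end{theorem}

The embeddings here need not be linearly normal or equivariant. By Lemma \ref{lem-inherit}, the theorem also rules out well-poised presentations of the remaining Pl\"ucker algebras by (multi)homogeneous generators of any degrees. Section \ref{sec-hermitian} treats the cominuscule varieties of all types.

\begin{theorem}\label{thm-hermitian}
An irreducible compact Hermitian symmetric space has a well-poised embedding if and only if it is a projective space, a quadric, or $\Gr(2,n)$.
\end{theorem}

Gibney and Maclagan \cite{GM} present $\Mb n$ as a GIT quotient of an affine variety $V(I_{\Mb n})$. Cummings and Manon \cite[\S3]{CM} ask whether the resulting embedding, or a Veronese of it, is well-poised, and whether the ideal $I_{\Mb n}$ is. In Section \ref{sec-M0n} we show that the answer is no, and that extra coordinates do not help.

\begin{theorem}\label{thm-M0n}
For $n\ge6$ there is no well-poised embedding of $\Mb n$, for any polarization, in which every boundary divisor lies in a coordinate hyperplane. The ideal $I_{\Mb n}$ is well-poised if and only if $n\le5$.
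\end{theorem}

The three proofs share one mechanism, developed in Section \ref{sec-flats}. We call a component of a coordinate section of $X$ a \emph{flat}. In a well-poised embedding, the sections vanishing to a given order along a flat are spanned by monomials. Their base loci are therefore unions of flats, so known flats force new ones. In Section \ref{sec-equivariant} we use this to replace an arbitrary well-poised embedding of a flag variety by a torus-equivariant one. We then force a flat on which a cross-ratio equals $2$. Intersecting flats multiplies cross-ratios, so there would be infinitely many flats. This last step adapts the classical constructions of von Staudt, familiar from Mn\"ev's universality theorem \cite{Mnev}.

\section{Preliminaries}

\subsection{Weight valuations}

Let $R=\Cc[x_0,\dots,x_N]/I$ be a domain in which the images $b_j$ of the variables are nonzero. A \emph{monomial} is a product of the $b_j$. We assume that $R$ is graded by a lattice, that the $b_j$ are homogeneous, and that each degree contains finitely many monomials. Valuations are real-valued, trivial on $\Cc$, and satisfy $v(f+g)\ge\min\{v(f),v(g)\}$.

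For $w\in\mathbb R^{N+1}$, let $v_w(f)$ be the largest $t$ such that $f$ is a linear combination of monomials of $w$-weight at least $t$. We use three standard facts.
\begin{enumerate}
\item We have $w\in\Trop(I)$ if and only if $w=(v(b_0),\dots,v(b_N))$ for some valuation $v$ on $R$ \cite{BG,MS}.
\item The associated graded algebra of $v_w$ is $\Cc[x]/\ini_w(I)$. Hence $v_w$ is a valuation exactly when $\ini_w(I)$ is prime \cite[\S3]{KM}.
\item We have $\ini_u(\ini_w(I))=\ini_{w+\epsilon u}(I)$ for small $\epsilon>0$ \cite[\S2.4]{MS}.
\end{enumerate}
Given a valuation $v$, put $\bar v=v_w$ with $w=(v(b_j))_j$. Then $\bar v\le v$, with equality on each $b_j$. By (1) and (2), the presentation is well-poised if and only if $\bar v$ is a valuation for every $v$.

We call $v$ a \emph{weight valuation} if $v=\bar v$. In that case the elements of a given degree with $v\ge t$, or with $v>t$, are spanned by monomials. In particular, every value of $v$ in a given degree is attained by a monomial of that degree.

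Part (b) of the next lemma is a form of \cite[Theorem 1.2]{CM}. We include the proof because our rings need not be normal.

\begin{lemma}\label{lem-inherit}
Suppose that the presentation of $R$ is well-poised.
\begin{enumerate}
\item[(a)] The ideal $\ini_w(I)$ is well-poised for every $w\in\Trop(I)$.
\item[(b)] Let $\alpha\ne0$ be a degree such that each monomial of degree $m\alpha$ is a product of $m$ monomials of degree $\alpha$. Then the monomials of degree $\alpha$ give a well-poised presentation of $\bigoplus_{m\ge0}R_{m\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from (3). For (b), extend a valuation of the subalgebra to a valuation $v$ of $R$. The weight function that it defines on the subalgebra is the restriction of $\bar v$, so it is a valuation.
\end{proof}

By Gordan's lemma, the hypothesis of (b) always holds for a suitable multiple of $\alpha$.

\subsection{Flag varieties and their charts}\label{sec-charts}

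Let $G$ be a simply connected simple group with maximal torus $T$, and let $L$ be ample on $X=G/P$. For each $T$-fixed point $x$ there is a weight vector $p_x\in H^0(X,L)$, unique up to scale, which does not vanish at $x$. Its nonvanishing locus $U_x$ is an affine space, and
\[
\OO(U_x)=\bigcup_m H^0(X,L^m)/p_x^m
\]
has finite-dimensional weight spaces.

We write $F(n_1,\dots,n_r)$ for the variety of flags in $\Cc^n$ whose successive quotients have dimensions $n_1,\dots,n_r$. Reversing the sequence gives an isomorphic variety. A fixed point $x$ is an ordered partition of $\{1,\dots,n\}$ into blocks of these sizes, and $p_x$ is a product of positive powers of its Pl\"ucker coordinates. The chart $U_x$ has a coordinate $t_{ab}$ of weight $\epsilon_b-\epsilon_a$ whenever $a$ lies in an earlier block than $b$. The following weight spaces of $\OO(U_x)$ are two-dimensional.
\begin{itemize}
\item[(I)] If $\{j\}$ is a block, with $i$ in the preceding block and $k$ in the next, the weight $\epsilon_k-\epsilon_i$ has basis $t_{ik}$, $t_{ij}t_{jk}$.
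\item[(II)] If $i,j$ are distinct elements of one block and $k,l$ are distinct elements of the next, the weight $\epsilon_k+\epsilon_l-\epsilon_i-\epsilon_j$ has basis $t_{ik}t_{jl}$, $t_{il}t_{jk}$.
\end{itemize}

\section{Flats of Well-poised Varieties}\label{sec-flats}

In this section $X\subseteq\Pp^N$ is a well-poised embedding with homogeneous coordinate ring $R$ and hyperplane class $L$. We take $m$ large enough that $R_m=H^0(X,L^m)$. A valuation of $\Cc(X)$ is evaluated on sections by trivializing $L$ at its center. It extends to $R$ by taking the minimum over homogeneous components.

\begin{definition}
A \emph{flat} of $X$ is an irreducible component of the common zero locus of a set of coordinates.
\end{definition}

There are finitely many flats, and the common zero locus of any set of monomials is a union of flats.

\begin{proposition}\label{prop-flats}
Let $Z\subsetneq X$ be a flat.
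\begin{enumerate}
\item[(a)] The ideal of $Z$ in $R$ is generated by coordinates. Every irreducible component of an intersection of flats is a flat, and $Z$ contains a flat which is a point.
\item[(b)] The coordinates that do not vanish on $Z$ give a well-poised embedding of $Z$. Its flats are the flats of $X$ contained in $Z$.
\item[(c)] If $X$ is smooth, then $\ord_Z$ is a weight valuation. If moreover $Z$ is a transverse intersection of divisors which are flats, then every monomial valuation with positive weights on these divisors is a weight valuation.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $v$ be an integer-valued valuation centered at $Z$. The ideal $\mathfrak p=\{\bar v>0\}$ is prime, and it is generated by the coordinates vanishing on $Z$. Its zero set is irreducible, contains $Z$, and lies in a locus of which $Z$ is a component. Hence $\mathfrak p$ is the ideal of $Z$, and the claim about intersections follows. A minimal flat is a point, because a hyperplane meets every projective variety of positive dimension. This proves (a).

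The ring $R/\mathfrak p$ is the weight zero part of $\gr_{\bar v}R$. It is well-poised by the two parts of Lemma \ref{lem-inherit}, which gives (b).

Now let $v$ be one of the valuations in (c). The valuation $\bar v$ is also centered at $Z$. By (a), the ideals of $Z$ and of the given divisors are locally generated by coordinates, so $v$ and $\bar v$ take the same values on these ideals. But $v$ is the smallest valuation centered at $Z$ with those values. Thus $\bar v\ge v$, and so $\bar v=v$.
\end{proof}

The next lemma is our source of new flats.

\begin{lemma}\label{lem-curves}
Suppose $X$ is smooth, let $W\subsetneq X$ be a flat, and let $e\ge0$. The common zero locus of the sections $s\in H^0(X,L^m)$ with $\ord_W(s)>me$ is a union of flats. It contains every irreducible curve of degree at most $e$ that meets $W$.

In particular, a prime divisor swept out by such curves is a flat, provided that some $L^k$ has a nonzero section $s$ with $\ord_W(s)>ke$.
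\end{lemma}

\begin{proof}
By Proposition \ref{prop-flats}(c), these sections are spanned by monomials. Each has multiplicity greater than $me$ at every point of $W$, so it vanishes on the curves in question. For the last claim, replace $s$ by a large power.
\end{proof}

\begin{definition}
For a nonconstant rational function $\rho$ on $X$, let $\Lambda(\rho)$ be the finite set of $c\in\Cc^\times$ such that $\rho$ is regular at the generic point of some flat and restricts to the constant $c$ on it. We call $\rho$ \emph{saturated} if the zero locus of $\rho-c$ is a union of flats for every $c\in\Lambda(\rho)$.
\end{definition}

Here the zero locus of a rational function means the support of its divisor of zeros.

\begin{lemma}\label{lem-staudt}
Suppose $X$ is smooth. Let $\rho_1,\rho_2,\rho_3$ be saturated, with $\rho_1\rho_2\rho_3=1$ and $1\in\Lambda(\rho_i)$ for each $i$. Assume that the $\rho_i$ are units on an open set $U$, and that $(\rho_1,\rho_2)\colon U\to(\Cc^\times)^2$ is surjective. Then each $\Lambda(\rho_i)$ consists of roots of unity.
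\end{lemma}

\begin{proof}
Write $\Lambda_i=\Lambda(\rho_i)$, and let $\{i,j,k\}=\{1,2,3\}$. For $c\in\Lambda_i$ and $c'\in\Lambda_j$, the zero loci of $\rho_i-c$ and $\rho_j-c'$ meet in $U$. A component of their intersection that meets $U$ is a flat on which $\rho_k=1/(cc')$. Hence $\Lambda_i\Lambda_j\subseteq\Lambda_k^{-1}$.

Since all three sets contain $1$, we get $\Lambda_i=\Lambda_k^{-1}$ whenever $i\ne k$. So the three sets coincide and are closed under inversion and multiplication. They form a finite subgroup of $\Cc^\times$.
\end{proof}

We will mostly use this lemma for configurations of four points on a line. View $\Pp^2$ as the space of nonconstant tuples $(z_1,\dots,z_4)$ up to translation and scaling. For distinct $i,j,k$ put
\[
r_{ijk}=\frac{z_k-z_i}{z_j-z_i}.
\]
Thus $r_{ijk}=2$ says that $z_j$ is the midpoint of $z_i$ and $z_k$.

\begin{corollary}\label{cor-midpoint}
Suppose $X$ is smooth, and let $z\colon U\to\Pp^2$ be a surjective morphism from an open subset. If every $r_{ijk}$ is saturated and satisfies $1\in\Lambda(r_{ijk})$, then $2\notin\Lambda(r_{ijk})$ for all $i,j,k$.
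\end{corollary}

\begin{proof}
Apply Lemma \ref{lem-staudt} to $r_{ijk}\,r_{ikl}\,r_{ilj}=1$.
\end{proof}

\begin{example}
The embedding of $\Pp^2$ by any spanning set of linear forms is well-poised, and its flats may well include a point with $r_{ijk}=2$. So saturation is a real hypothesis. We will obtain it from a torus action for flag varieties, and from Lemma \ref{lem-curves} for $\Mb5$.
\end{example}

\section{Equivariant Well-poised Embeddings}\label{sec-equivariant}

In this section we reduce from arbitrary coordinates to weight vectors. Let $X=G/P$ be a partial flag variety of type A or an irreducible compact Hermitian symmetric space. Let $\pi\colon X\to Y$ be the projection to the Grassmannian of the smallest subspace in the first case, and the identity in the second. In both cases $Y$ is Hermitian symmetric.

\begin{theorem}\label{thm-equivariant}
If $X$ has a well-poised embedding, then it has one with the same hyperplane class in which all coordinates are weight vectors for a maximal torus of $G$.
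\end{theorem}

We call such an embedding \emph{equivariant}. The proof needs the following lemma, which is suggested by the curve neighborhoods of Buch and Mihalcea \cite{BM}.

\begin{lemma}\label{lem-fiber}
In any well-poised embedding of $X$, if a point $q$ is a flat, then the fiber $Z$ of $\pi$ through $q$ is a flat.
\end{lemma}

\begin{proof}
Only type A needs an argument. Write $q=(V_1\subset V_2\subset\cdots)$ with $\dim V_j=k_j$. Write $L=\sum a_j\omega_{k_j}$ in terms of Pl\"ucker classes, so that $a_j>0$. For a flag $x=(V_j')$ put
\[
d_j(x)=k_j-\dim(V_j\cap V_j'),\qquad d(x)=\sum a_jd_j(x).
\]
Let $e$ be the value of $d$ at a general point of $Z$. Let $B$ be the common zero locus of the sections of $L^m$ with $\ord_q>me$. By Lemma \ref{lem-curves}, it suffices to show that $Z$ is a component of $B$.

Take a general $x\in Z$. Choose a basis $e_1,\dots,e_l$ of $\Cc^n/V_1$ in which $q$ is the standard flag and $x$ is the opposite flag. Let $g_t$ send $e_i$ to $e_i+te_{l+1-i}$ for $i\le l/2$ and fix the other basis vectors. The curve $t\mapsto g_tq$ tends to $x$ as $t\to\infty$. A standard subspace of dimension $k$ moves along it with Pl\"ucker degree $\min(k,l-k)$, so the curve has degree $d(x)=e$. Hence $Z\subseteq B$.

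Now take any $x$ with $d(x)>e$, and choose a basis in which both $q$ and $x$ are coordinate flags. The Pl\"ucker coordinate that is nonzero at $V_j'$ vanishes to order $d_j(x)$ at $V_j$. A product of these coordinates shows that $x\notin B$. Near a general point of $Z$ the functions $d_j$ can only increase, and $d_1>0$ off $Z$. So $B$ and $Z$ agree near such a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-equivariant}]
Among the well-poised embeddings with hyperplane class $L$, choose one whose coordinates are eigenvectors of a torus $S\subseteq G$ of the largest possible dimension. All flats are $S$-stable. A point is fixed by $S$ exactly when its nonzero coordinates all have the same weight. Hence every component of $X^S$ is a flat.

Let $T\supseteq S$ be a maximal torus and let $y\in Y^T$. Since $Y$ is Hermitian symmetric, $T$ has a one-parameter subgroup $\lambda_y$ which scales the affine chart $U_y\subseteq Y$ and acts trivially on $Z=\pi^{-1}(y)$. We claim:
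\begin{equation}\label{eq-claim}
\text{if $Z$ is a flat, then the image of $\lambda_y$ lies in $S$.}
\end{equation}
Indeed, $\pi^{-1}(U_y)\cong U_y\times Z$, and the decomposition of a section into $\lambda_y$-eigenvectors is its Taylor expansion along $Z$. Taking lowest order terms therefore identifies $\gr_{\ord_Z}R$ with a subalgebra of $\bigoplus_mH^0(X,L^m)$ having the same Hilbert function as $R$. By Proposition \ref{prop-flats}(c), this subalgebra is generated by the lowest order terms of the coordinates. These terms thus embed $X$, and the new embedding is well-poised by Lemma \ref{lem-inherit}(a). They are eigenvectors of both $S$ and $\lambda_y$, so maximality of $S$ gives \eqref{eq-claim}.

If a point $q$ is a flat, apply Lemma \ref{lem-fiber} and \eqref{eq-claim} with a maximal torus that contains $S$ and fixes $q$. We find that $\pi(q)$ is an isolated point of $Y^S$.

Now fix a maximal torus $T\supseteq S$, and let $x\in X^T$. The component of $X^S$ through $x$ contains a point $q$ which is a flat. Its image in $Y^S$ is connected and contains the isolated point $\pi(q)$, so $\pi(x)=\pi(q)$. By Lemma \ref{lem-fiber} and \eqref{eq-claim}, $S$ contains $\lambda_{\pi(x)}$. As $x$ varies, these one-parameter subgroups run through an orbit of the Weyl group. They generate $T$, so $S=T$.
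\end{proof}

\begin{proposition}\label{prop-equivariant}
Suppose $X$ is given an equivariant well-poised embedding, and let $x\in X^T$.
\begin{enumerate}
\item[(a)] Every component of the fixed locus of a subtorus of $T$ is a flat.
\item[(b)] The zero locus of $p_x$ is a union of flats. So is the zero locus of a function spanning a one-dimensional weight space of $\OO(U_x)$. In type A, every Pl\"ucker divisor is a flat.
\item[(c)] If $f,g$ is a basis of a two-dimensional weight space of $\OO(U_x)$, then $f/g$ is saturated.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) was observed in the preceding proof. For large $m$, multiplication by $p_x^m$ identifies a given weight space of $\OO(U_x)$ with a weight space $E$ of $R_m$. The space $E$ is spanned by monomials. This gives (b), where $p_x$ corresponds to the constant function.

For (c), regard $f$ and $g$ as elements of $E$, and suppose that $f/g$ equals $c$ on a flat $Z$. Then $\ord_Z(f-cg)>\ord_Z(g)$. The elements of $E$ of order greater than $\ord_Z(g)$ thus form a line, which is spanned by monomials by Proposition \ref{prop-flats}(c). So $f-cg$ is a scalar multiple of a monomial.
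\end{proof}

\section{Applications}

We now prove the three theorems of the introduction. The first two reduce to a few small varieties by passing to flats. The third reduces to $\Mb6$, where the nef cone is known.

\subsection{Flag Varieties}\label{sec-flags}

\begin{proposition}\label{prop-minimal}
None of $F(1,1,1,1)$, $F(2,2,1)$, $F(3,3)$ and $F(2,1,2)$ has a well-poised embedding.
\end{proposition}

\begin{proof}
Suppose that one of them, $X$, has a well-poised embedding. By Theorem \ref{thm-equivariant} we may take it to be equivariant. In each case we contradict Corollary \ref{cor-midpoint}. Throughout, $\{i,j,k,l\}=\{1,2,3,4\}$.

\smallskip
\emph{The cases $F(1,1,1,1)$ and $F(2,2,1)$.}
A point of $X$ includes a plane $V_2$ with Pl\"ucker coordinates $p_{ab}$, and a hyperplane $\ker y$ containing it. In the first case let $\xi=(\xi_1,\dots,\xi_4)$ span the line $V_1$, and set $y_5=0$. In the second case put $\xi_i=p_{i5}$, so that $\xi=(\xi_1,\dots,\xi_4,0)\in V_2$.

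Where all $\xi_i$ are nonzero, $V_2$ is spanned by $\xi$ and a vector $(\xi_1z_1,\dots,\xi_4z_4)$ in the first case, or $(\xi_1z_1,\dots,\xi_4z_4,1)$ in the second. Let $U$ be the open set where in addition $z$ is nonconstant. Then $z\colon U\to\Pp^2$ is surjective. With $u_i=\xi_iy_i$ we have
\begin{equation}\label{eq-incidence}
r_{ijk}=\frac{\xi_jp_{ik}}{\xi_kp_{ij}},\qquad
\sum_{i=1}^4u_i=0,\qquad
\sum_{i=1}^4u_iz_i+y_5=0.
\end{equation}
The function $r_{ijk}$ is a ratio of type (I) in the chart $(i|j|k|l)$ in the first case, and of type (II) in the chart $(ij|k5|l)$ in the second. It is therefore saturated, and it equals $1$ on the flat $p_{jk}=0$.

Let $W$ be the locus where $V_2$ is the sum of a line in $\langle e_1,e_2\rangle$ and a line in $\langle e_3,e_4\rangle$. It is irreducible and cut out by Pl\"ucker coordinates, so it is a flat. Let $a$ be the coefficient of $\omega_2$ in $L$.

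At a point of $U$ where $u_1+u_2=0$, we also have $u_3+u_4=0$. The plane
\[
\langle\xi_1e_1+\xi_2e_2,\ \xi_3e_3+\xi_4e_4\rangle
\]
then contains $\xi$ and lies in $\ker y$. Moving $V_2$ in a pencil to this plane, while fixing the rest of the flag, joins the point to $W$ by a curve of degree $a$.

On the other hand, $L$ has a nonzero section with $\ord_W\ge a+1$. In the first case $u_1+u_2$ vanishes on $W$, and we multiply it by $p_{12}^a$ and suitable powers of $\xi_1$ and $y_1$. In the second case write $V_2$ as the row space of a matrix with columns $c_1,\dots,c_5$. Then
\[
u_1+u_2=\det(y_1c_1+y_2c_2,\ c_5)
\]
vanishes to order two along $W$, since both vectors vanish on $W$. We multiply it by $p_{12}^{a-1}$ and a power of $y_1$.

By Lemma \ref{lem-curves}, each component of $\{u_1+u_2=0\}$ that meets $U$ is a flat. By symmetry the same holds for $u_1+u_3$. Now consider the locus
\[
u_1+u_2=u_1+u_3=p_{23}=y_5=0.
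\]
It contains the point with $\xi_i=1$, $u=(1,-1,-1,1)$ and $z=(0,1,1,2)$. A component through this point is a flat. On it, \eqref{eq-incidence} gives $z_1+z_4=z_2+z_3=2z_2$. Thus $2\in\Lambda(r_{124})$, a contradiction.

\smallskip
\emph{The cases $F(3,3)$ and $F(2,1,2)$.}
Write $V\in\Gr(3,6)=F(3,3)$ as the row space of a matrix with columns $c_1,\dots,c_6$ and minors $p_{abc}$. On the open set where $V\not\subseteq\Cc^5$ and $e_6\notin V$, send $V$ to the flag formed by $V\cap\Cc^5$ and the projection of $V$ to $\Cc^5$. This is a $\Cc^\times$-bundle over $F(2,1,2)$, and the Pl\"ucker coordinates of the base pull back to the $p_{ab6}$ and the $p_{abc}$ with $a,b,c\le5$. So we may compute on $\Gr(3,6)$ in both cases. Sections of $L$ become forms of some degree $d$ in the $p_{abc}$. For $F(2,1,2)$ they have a prescribed degree in $c_6$, strictly between $0$ and $d$.

Where all $p_{i56}$ are nonzero, normalize
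\[
c_5=(0,0,1),\qquad c_6=(0,1,0),\qquad c_i=\xi_i\,(1,z_i,h_i).
\]
Let $U$ be the open set where in addition $z$ is nonconstant. Then $z\colon U\to\Pp^2$ is surjective, and
\[
r_{ijk}=\frac{p_{j56}\,p_{ik5}}{p_{k56}\,p_{ij5}}.
\]
This is a ratio of type (II) in the chart $(i56|jkl)$ of $F(3,3)$, and of type (I) in the chart $(i5|j|kl)$ of $F(2,1,2)$. It is saturated, and it equals $1$ on the flat $p_{jk5}=0$.

For a partition of $\{1,\dots,6\}$ into pairs, consider the classical concurrency invariant
\[
\Delta_{ab|a'b'|a''b''}=\det(c_a\times c_b,\ c_{a'}\times c_{b'},\ c_{a''}\times c_{b''})
=p_{abb'}\,p_{a'a''b''}-p_{aba'}\,p_{b'a''b''}.
\]
We claim that its zero locus in $X$ is a union of flats. Let $W\cong(\Pp^1)^3$ be the locus in $\Gr(3,6)$ where all three cross products vanish. It is cut out by the minors containing one of the pairs, so it defines a flat of $X$.

If $\Delta$ vanishes at $V$, some nonzero $c\in\Cc^3$ is orthogonal to the three cross products. The combinations of the rows that annihilate $c$ form a plane $V'\subset V$. Its projection to each of the three pairs of coordinates has dimension at most one. Hence $V'$ lies in a member of $W$, and $V$ lies on a line meeting $W$. So every form of degree $md$ with $\ord_W>md$ vanishes on $\{\Delta=0\}$.

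Such sections exist. The quadric $\Delta$ has $\ord_W\ge3$ and degree one in $c_6$. Multiply it by $md-2$ minors containing a pair which avoids $6$, choosing them to give the required degree in $c_6$. The claim now follows from the first part of Lemma \ref{lem-curves}.

Finally, consider the locus
\[
\Delta_{12|35|46}=\Delta_{12|36|45}=p_{134}=0
\]
in terms of the points $P_i=(z_i,h_i)$. The first two equations say that the line $P_1P_2$ passes through $(z_3,h_4)$ and $(z_4,h_3)$. The third says that $P_1$ lies on the line $P_3P_4$. They hold at
\[
P_1=(1,1),\quad P_2=(3,-1),\quad P_3=(0,0),\quad P_4=(2,2).
\]
Near this configuration they make $P_1$ the intersection of the diagonals of a rectangle with opposite corners $P_3$ and $P_4$. So there is a flat on which $r_{314}=2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-flags}]
Suppose that $F(n_1,\dots,n_r)$ has a well-poised embedding, which we take to be equivariant. Let $0\le m_i\le n_i$. After deleting zero entries, $F(m_1,\dots,m_r)$ is a component of the fixed locus of the subtorus that acts by scalars on $\Cc^{\sum m_i}$. It has a well-poised embedding by Propositions \ref{prop-equivariant}(a) and \ref{prop-flats}(b).

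Proposition \ref{prop-minimal} and reversal now show that $r\le3$. They also show that some $n_i$ is at most $2$ when $r=2$, and that two of the $n_i$ equal $1$ when $r=3$. This leaves the stated list.

Conversely, the Pl\"ucker algebra of $\Pp^{n-1}$ is a polynomial ring, and that of $\Gr(2,n)$ is well-poised by \cite{SS}. The bigraded Pl\"ucker algebra of $\Fl(1,2;n)$ is the Pl\"ucker algebra of $\Gr(2,n+1)$. The one of $\Fl(1,n-1;n)$ is presented by $\sum x_iy_i$, and every subsum with at least two terms is irreducible. Lemma \ref{lem-inherit}(b) now gives a well-poised embedding for each ample $L$.
\end{proof}

\subsection{Hermitian Symmetric Spaces}\label{sec-hermitian}

Apart from Grassmannians and quadrics, the irreducible compact Hermitian symmetric spaces are $\LG(n,2n)$ for $n\ge3$, the spinor varieties $\OG(n,2n)$ for $n\ge5$, the Cayley plane $E_6/P_1$, and $E_7/P_7$.

\begin{proof}[Proof of Theorem \ref{thm-hermitian}]
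Grassmannians are covered by Theorem \ref{thm-flags}. The quadrics $\sum x_iy_i$ and $x_0^2+\sum x_iy_i$ are well-poised, since their subsums with at least two terms are irreducible.

Each remaining space contains $\LG(3,6)$ or $\OG(5,10)$ as a component of the fixed locus of a subtorus. For the exceptional ones this comes from the Levi decompositions $56=1+27+27+1$ and $27=1+16+10$. As before, it suffices to exclude equivariant well-poised embeddings of these two varieties.

The standard chart of $\LG(3,6)$ consists of symmetric $3\times3$ matrices $(t_{ij})$, where $t_{ij}$ has weight $\epsilon_i+\epsilon_j$. The minors of this matrix are the weight vectors of $H^0(\OO(1))$, and each is Weyl conjugate to $1$ or to $t_{12}$. Their zero loci are unions of flats by Proposition \ref{prop-equivariant}(b). The functions
\[
\rho_1=\frac{t_{11}t_{23}}{t_{12}t_{13}},\qquad
\rho_2=\frac{t_{22}t_{13}}{t_{12}t_{23}},\qquad
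\rho_3=\frac{t_{12}^2}{t_{11}t_{22}}
\]
are saturated by Proposition \ref{prop-equivariant}(c). Their product is $1$, and each equals $1$ on the zero locus of a $2\times2$ minor. So Lemma \ref{lem-staudt} applies, with $U$ the set of matrices whose entries are all nonzero. But when $t_{22}=t_{33}=0$, the determinant is $t_{23}(2t_{12}t_{13}-t_{11}t_{23})$. This gives a flat on which $\rho_1=2$, a contradiction.

The cone over $\OG(5,10)$ has coordinates $p\in\Cc$, $t\in\bigwedge^2\Cc^5$ and $y\in\bigwedge^4\Cc^5\cong(\Cc^5)^*$. Up to normalization, its equations are $py=t\wedge t$ and $y\lrcorner t=0$. The divisor $p=0$ is a flat. The cone over it is
\[
\{t\wedge t=0,\ y\lrcorner t=0\},
\]
which is the spectrum of the bigraded Pl\"ucker algebra of $F(2,2,1)$. The bigrading comes from the degree and the torus weight, so the coordinates are bihomogeneous. Apply Proposition \ref{prop-flats}(b), and then Lemma \ref{lem-inherit}(b) in a sufficiently divisible bidegree $(m,m)$. This gives a well-poised embedding of $F(2,2,1)$, contrary to Proposition \ref{prop-minimal}.
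\end{proof}

\subsection{The Moduli Space $\Mb n$}\label{sec-M0n}

We write $D_I=D_{I^c}$ for the boundary divisors. A partition of the markings into four parts defines an \emph{F-curve} $\gamma$. The number $D_I\cdot\gamma$ is $1$ if $I$ is a union of two parts, $-1$ if $I$ or $I^c$ is a part, and $0$ otherwise. By Keel and McKernan \cite{KMc}, a $\mathbb Q$-divisor on $\Mb6$ is ample if and only if it is positive on every F-curve.

Placing the fifth marking at infinity identifies $\Mb5$ with the blow-up of the plane of tuples $(z_1,\dots,z_4)$ at the four points where three entries coincide. We write $H$ for the class of a line and $E_i=D_{i5}$ for the exceptional curves. A point of $\Mb4$ is \emph{harmonic} if its cross-ratio is $-1$, $2$ or $1/2$. Each boundary curve of $\Mb5$ is a copy of $\Mb4$.

\begin{lemma}\label{lem-M05}
Consider a well-poised embedding of $\Mb5$ in which the ten boundary curves are flats. Then no harmonic point of a boundary curve is a flat.
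\end{lemma}

\begin{proof}
Let $f_i$ be the degree of a fiber of the map $\pi_i\colon\Mb5\to\Mb4$ forgetting $i$. Relabel so that $f_1\le\dots\le f_5$. Write $L=dH-\sum m_iE_i$, with $m_i>0$. Then $f_i=d-m_i$ for $i\le4$, and $f_5=2d-\sum m_i$. So $m_4$ is the least of the $m_i$, and $d\ge m_1+m_2+m_3$. Thus all coefficients are nonnegative in
\[
L=\sum_{i=1}^3(m_i-m_4)(H-E_i)+(d-m_1-m_2-m_3)H+m_4(-K).
\]
Every point $q$ lies on a member of $|H-E_i|$ and on a member of $|H|$. Since $K^2=5>4$, a dimension count gives a member of some $|-kK|$ with multiplicity greater than $2k$ at $q$. Adding these up, some $L^k$ has a nonzero section with $\ord_q>k(d-m_4)=kf_4$.

By Lemma \ref{lem-curves}, if $i\le4$ and $q$ is a flat, then an irreducible fiber of $\pi_i$ through $q$ is a flat. The reducible fibers consist of boundary curves. Each $r_{ijk}$ is a coordinate on $\Mb4$ composed with some $\pi_l$, $l\le4$, and every flat contains a point which is a flat. Hence $r_{ijk}$ is saturated and $1\in\Lambda(r_{ijk})$. By Corollary \ref{cor-midpoint}, $2\notin\Lambda(r_{ijk})$.

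A boundary curve has the form $D_{ab}$ with $a\le4$, and $\pi_a$ maps it isomorphically to $\Mb4$. At a harmonic point of this curve, some $r_{ijk}$ therefore equals $2$.
\end{proof}

\begin{proposition}\label{prop-M06}
There is no well-poised embedding of $\Mb6$ in which all boundary divisors are flats.
\end{proposition}

\begin{proof}
Suppose there is one. Let $c$ be the least degree of an F-curve whose parts have sizes $1,1,2,2$. Relabel so that it is attained by the first of the curves
\[
\gamma_1=(1|2|35|46),\qquad\gamma_2=(1|2|36|45),\qquad\gamma_3=(1|2|34|56).
\]
Identify $D_{12}\cong\Mb5$ with the blown-up plane of tuples $(z_3,\dots,z_6)$, with the node at infinity. Its exceptional curves are $E_i=D_{12}\cap D_{12i}$. The curves $\gamma_3$ and $\gamma_1$ meet $D_{12}$ at the points
\[
p=\{z_3=z_4,\ z_5=z_6\},\qquad q=\{z_3=z_5,\ z_4=z_6\}.
\]
The line $\ell$ through $p$ and $q$ is $z_3+z_6=z_4+z_5$. It meets the boundary curve $z_3=z_6$ at a harmonic point. By Proposition \ref{prop-flats} and Lemma \ref{lem-M05}, it suffices to show that $\ell$ is a flat.

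Call an effective divisor on $D_{12}$ a \emph{cone} if its multiplicity at $p$ equals its intersection number with $H$. Equivalently, it is a sum of exceptional curves and lines through $p$. Every ample class $dH-\sum m_iE_i$ contains a cone. Indeed, the lines $z_5=z_6$ and $z_3=z_4$ pass through $p$ and cover the four blown-up points, and ampleness gives $d>\max(m_3,m_4)+\max(m_5,m_6)$.

\smallskip
\emph{Step 1: there is an effective divisor $B$, not containing $D_{12}$, such that $B|_{D_{12}}$ is a cone and $B\cdot\gamma_\nu=-1$ for $\nu=1,2,3$.}
Consider the function
\[
\rho=\frac{(z_3-z_5)(z_1-z_6)(z_2-z_4)}{(z_4-z_6)(z_1-z_3)(z_2-z_5)}
\]
on $\Mb6$. Its order along $D_I$ is the number of factors of the numerator with both indices in $I$, minus the corresponding number for the denominator. So its polar divisor is
\[
\Theta=D_{13}+D_{25}+D_{46}+D_{123}+D_{125}+D_{134},
\]
which has degrees $(-1,0,1)$ on $(\gamma_1,\gamma_2,\gamma_3)$.

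On $D_{12}$ we have $\rho=(z_3-z_5)/(z_4-z_6)$, and $\Theta$ restricts to the total transform of the line $z_4=z_6$. Hence the effective divisor $\Theta_1=\Theta+\operatorname{div}(\rho-1)$ restricts to $\ell$. Let $\Theta_2$ be its image under the transposition of $5$ and $6$. This has degrees $(0,-1,1)$ and also restricts to a line through $p$. Since $D_{34}$ has degrees $(0,0,-1)$, we may take $B=\Theta_1+\Theta_2+3D_{34}$.

\smallskip
\emph{Step 2: for some large $m$ and some $t>mc$, a member of $|mL-tD_{12}|$ restricts to a cone on $D_{12}$.}
Put $D'=\sum_{i=3}^6D_{12i}$ and $L'=L-cD_{12}-sD'$, where $s$ is rational and slightly less than $c$. The intersection numbers with F-curves are as follows.
\[
\begin{array}{l|c|c|l}
\gamma&D_{12}\cdot\gamma&D'\cdot\gamma&L'\cdot\gamma\\\hline
(1|2|i|jkl)&1&-1&L\cdot\gamma-c+s>0\\
\text{others of sizes }1,1,1,3&0&\le0&>0\\
\gamma_1,\gamma_2,\gamma_3&1&0&\ge0\\
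(i|j|12|kl)&-1&2&\ge2c-2s>0\\
\text{others of sizes }1,1,2,2&0&\le1&\ge c-s>0
\end{array}
\]
Since $(2B+D_{12})\cdot\gamma_\nu=-1$, the class $A=L'-\epsilon(2B+D_{12})$ is ample for small rational $\epsilon>0$. For sufficiently divisible $m$, Serre vanishing lifts a cone in $|mA|_{D_{12}}|$ to a member of $|mA|$. Adding $m(sD'+2\epsilon B)$ to it gives the desired divisor, with $t=m(c+\epsilon)$.

\smallskip
\emph{Step 3: $\ell$ is a flat.}
Let $v$ be the monomial valuation at $p$ with weights $1,\delta,\delta$ on $D_{12},D_{34},D_{56}$. It is a weight valuation by Proposition \ref{prop-flats}(c). Suppose a section of $L^m$ has divisor $kD_{12}+C$, where $C$ does not contain $D_{12}$. For small $\delta>0$, independent of the section, its value is
\[
k+\delta\operatorname{mult}_p(C|_{D_{12}}),
\]
and the second summand is less than $1$.

The value of the section from Step 2 is attained by a monomial of degree $m$. This monomial has divisor $tD_{12}+C$, where $C|_{D_{12}}$ is again a cone. Now $C\cdot\gamma_1=mc-t<0$, so $C$ contains $\gamma_1$ and hence $q$. A cone through $q$ contains $\ell$. The components of $C$ are flats, and $\ell$ is a component of $C\cap D_{12}$. Therefore $\ell$ is a flat.
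\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-M0n}]
A boundary divisor lying in a coordinate hyperplane is a flat. For $n\ge6$ there is a boundary stratum isomorphic to $\Mb6$. This stratum and its boundary divisors are intersections of boundary divisors of $\Mb n$, so they are flats. The first assertion follows from Propositions \ref{prop-flats}(b) and \ref{prop-M06}.

The ideal $I_{\Mb n}$ presents the subalgebra of the Cox ring generated by the boundary sections. By \cite[Theorem 1.2]{GM}, there is a full-dimensional cone of classes $\alpha$ in whose interior the monomials of degree $\alpha$ embed $\Mb n$, once $\alpha$ is sufficiently divisible. As $\alpha$ is interior, every boundary section divides one of these monomials. So for $n\ge6$ the first assertion applies to these embeddings and to all their Veronese re-embeddings. By Lemma \ref{lem-inherit}(b), $I_{\Mb n}$ is not well-poised either.

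For $n=5$ the ideal is the Pl\"ucker ideal of $\Gr(2,5)$, and for $n=4$ it is linear. Both are well-poised.
\end{proof}

The same argument shows that for $n\ge6$ the presentation remains non-well-poised after adjoining any finite set of nonconstant homogeneous elements of the Cox ring. Two cases are not settled by our arguments.

\begin{question}
For $n\ge6$, does $\Mb n$ have a well-poised embedding whose dense torus meets the boundary? Is there a variety $G/P$, with $G$ simple, which has a well-poised embedding and is not listed in Theorem \ref{thm-flags} or Theorem \ref{thm-hermitian}?
\end{question}

\end{document}
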